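\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\Qd}{\mathcal Q}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf $\mathrm U_{q\tilde q}\mathfrak{sl}(2;\mathbb R)$ Turaev-Viro integrals for closed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Turaev-Viro type state integrals for closed $3$-manifolds from the ideal $\mathrm U_{q\tilde q}\mathfrak{sl}(2;\mathbb R)$-$6j$ symbols. We prove that their exponential decay rate is the volume for all but finitely many closed orientable hyperbolic $3$-manifolds below any given volume. It is the simplicial volume for every closed manifold glued from hyperbolic pieces along tori. We compute the leading coefficient, and show that at fixed small $b$ the sum over the Dehn fillings of a one-cusped manifold diverges.
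\end{abstract}

\tableofcontents

\section{Introduction}

Three-dimensional quantum gravity with negative cosmological constant is expected to assign to a hyperbolic $3$-manifold a number of size $e^{-\Vol/\pi b^2}$, where $b$ is a small coupling constant \cite{CEZ}. Liu, Ming, Sun, Wu and Yang built state integrals with this behavior for manifolds with geodesic boundary \cite{L1} and with cusps \cite{L2}. Earlier constructions for cusped manifolds are due to Andersen and Kashaev \cite{AK} and to Kashaev, Luo and Vartanov \cite{KLV}. For closed manifolds, Bae, Gang and Lee proposed a Dehn filling formula \cite{BGL}, and its volume conjecture was tested in examples by Gang, Romo and Yamazaki \cite{GRY}.

In this paper we extend the integral of \cite{L2} to closed manifolds and prove its volume conjecture for the manifolds in Theorem \ref{main}. We allow the edge lengths to be twisted by a cohomology class of the boundary, and integrate over half of these classes. For a Dehn filled torus, the new variable is the length of the core geodesic, and it is weighted much like an edge.

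The closest earlier result is due to Wong \cite{W}. He found the asymptotics of the Kashaev-Luo-Vartanov function of a cusped manifold at any geometric, possibly incomplete, structure. That function does not integrate over the boundary holonomy, so its leading term retains a factor coming from the drilled link. Our saddle point analysis uses the convexity argument of \cite{L2}. For the compact theory, Dehn fillings are studied in \cite{MWYY} and torus gluings in \cite{KMW}, among others.

\subsection{State integrals for closed $3$-manifolds}

Let $b\in(0,1)$ and $Q=b+\frac1b$. The ideal $6j$ symbol of \cite{L2} with parameters $a_k=\frac Q2+\ii p_k$ depends only on the three numbers $\eta_j=p_j+p_{j+3}$. We denote it by $|\eta|_b$. It extends holomorphically to $\eta$ near $\R^3$ (Lemma \ref{bound}).

Let $X$ be a compact oriented $3$-manifold, each of whose components has non-empty boundary consisting of tori. Let $V$ be the set of these tori. Let $\mathcal T$ be an ideal triangulation of $X$, with $n$ tetrahedra and with edge set $E$. Let $\Qd$ be the set of the $3n$ pairs of opposite edges of the tetrahedra, and for $\eta\in\mathbb C^\Qd$ put
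$$D_b(\eta)=\prod_{\Delta}|\eta_\Delta|_b .$$
Each edge $e$ and each class $\gamma\in H_1(\partial X;\R)$ give vectors $g_e,g_\gamma\in\R^\Qd$, the rows of Thurston's edge and holonomy equations (Section \ref{NZ}). In this notation the integrand of \cite{L2} is $e^{2\pi Q\sum p_e}D_b(\sum p_eg_e)$.

A \emph{presentation} $\mathcal P$ of a closed oriented $3$-manifold $M$ consists of such a pair $(X,\mathcal T)$, a positive basis $(\mu_v,\lambda_v)$ of $H_1(v;\mathbb Z)$ for each $v\in V$, and a division of $V$ into a set $F$ and pairs $\{v,v^*\}$. We require that $M$ be obtained from $X$ by filling each $v\in F$ along $\mu_v$, and by gluing $v$ to $v^*$ with $\mu_v\mapsto\mu_{v^*}$ and $\lambda_v\mapsto-\lambda_{v^*}$. The presentation determines $|V|$ vectors $g_c$, indexed by a set $C\supset F$:
$$g_v=g_{\mu_v}\quad(v\in F),\qquad g_{\mu_v}-g_{\mu_{v^*}}\ \text{ and }\ g_{\lambda_v}+g_{\lambda_{v^*}}\quad\text{for each pair }\{v,v^*\}.$$

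Let $A$ be the $E\times V$ matrix counting the ends of each edge on each torus. Let $dm$ be the product of the quotient Lebesgue measure on $\R^E/A\R^V$ and the Lebesgue measure on $\R^C$. For $v\in F$, choose $k_v\in\R$ and put $\kappa_v=g_{\lambda_v}-k_vg_{\mu_v}$. The numbers $k_v$ matter only for Theorem \ref{uniform}, and can otherwise be taken to be $0$.

\begin{definition}\label{def}
For $\sigma,\sigma'\in\{\pm1\}^F$, let $\epsilon=\frac{\sigma+\sigma'}2$ and $\delta=\frac{\sigma-\sigma'}2$, and let
\begin{multline*}
I_{\sigma\sigma'}=\int \exp\Big(2\pi Q\sum_{e\in E}p_e+2\pi\sum_{v\in F}\big(\tfrac1b+\epsilon_vb\big)s_v+2\pi\ii\sum_{v\in F}\delta_vk_v\Big)\\
\times D_b\Big(\sum_{e\in E}p_eg_e+\sum_{c\in C}s_cg_c-\ii b\sum_{v\in F}\delta_v\kappa_v\Big)\,dm(p,s).
\end{multline*}
We define
$$\TV_b(M,\mathcal P)=\sum_{\sigma,\sigma'}\Big(\prod_{v\in F}\sigma_v\sigma'_v\Big)I_{\sigma\sigma'}.$$
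\end{definition}

The four terms for each filled torus are modelled on the squared modulus of a difference of two amplitudes, with cone angles $2\pi(1\pm b^2)$; compare \cite{BGL,GY}. The proofs do not use this interpretation.

An \emph{angle structure} on $\mathcal P$ is a vector $\alpha\in(0,\pi)^\Qd$ with sum $\pi$ on each tetrahedron, such that
$$g_e\cdot\alpha=2\pi\ \ (e\in E),\qquad g_v\cdot\alpha=2\pi\ \ (v\in F),\qquad g_c\cdot\alpha=0\ \ (c\in C\smallsetminus F).$$
Let $\Vol(\alpha)$ be the total volume of the ideal tetrahedra with these angles.

\begin{theorem}\label{conv}
If $\mathcal P$ has an angle structure $\alpha$, then the integrals $I_{\sigma\sigma'}$ converge absolutely for all sufficiently small $b$, and for all $b\in(0,1)$ if $F=\emptyset$. Moreover,
$$\limsup_{b\to0}\pi b^2\log|\TV_b(M,\mathcal P)|\leqslant-\Vol(\alpha).$$
\end{theorem}

\begin{theorem}\label{inv}
Suppose that $\mathcal P$ has an angle structure. Changing the curves used to define the $g_\gamma$, or the $\lambda_v$ and $k_v$ for $v\in F$, or applying a $3$-$2$ Pachner move to $\mathcal T$, leaves $\TV_b(M,\mathcal P)$ unchanged for all sufficiently small $b$. If $F=\emptyset$, this holds for all $b\in(0,1)$.
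\end{theorem}

\subsection{The volume conjecture}

Given shapes $z\in\mathbb C^\Qd$ in the upper half-plane, write $H(\gamma)=g_\gamma\cdot\log z$. We call $\mathcal P$ \emph{geometric} if there are such shapes solving the edge equations, with $H(\mu_v)=2\pi\ii$ for $v\in F$ and $H=0$ on the other tori. Filling the tori in $F$ then turns each component of $X$ into a complete hyperbolic manifold of finite volume. We write $\Vol(M)$ for the sum of these volumes. By \cite{Soma,Th} it equals $v_3\|M\|$, where $\|M\|$ is the simplicial volume and $v_3$ is the volume of the regular ideal tetrahedron. If $F=V$, a geometric presentation is a positive spun triangulation of the hyperbolic manifold $M$.

\begin{theorem}\label{asymp}
If $\mathcal P$ is geometric, then as $b\to0$,
$$\TV_b(M,\mathcal P)=\frac{\prod_{v\in F}\big|2\sinh\frac{H(\lambda_v)}2\big|^2}{\tau(\mathcal P)}\;e^{-\frac{\Vol(M)}{\pi b^2}}\big(1+O(b^2)\big).$$
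The coefficient is positive, and $\tau(\mathcal P)$ is the normalized Jacobian of the gluing equations defined in (\ref{tau}).
\end{theorem}

\begin{theorem}\label{main}
The following closed orientable $3$-manifolds have geometric presentations:
\begin{enumerate}[(1)]
\item for each $K>0$, all but finitely many hyperbolic manifolds of volume at most $K$;
\item all irreducible manifolds with a non-trivial torus decomposition whose pieces are hyperbolic.
\end{enumerate}
For every geometric presentation $\mathcal P$ of such a manifold $M$,
$$\lim_{b\to0}\pi b^2\log|\TV_b(M,\mathcal P)|=-v_3\|M\|.$$
\end{theorem}

\begin{remark}
If $F=V$, then up to normalization $\tau(\mathcal P)$ is the modulus of the one-loop invariant of Dimofte and Garoufalidis \cite{DG}. Ming and Wu \cite{MW} identify that invariant with the adjoint Reidemeister torsion of $X$. The numerator in Theorem \ref{asymp} is the factor which, in Porti's surgery formula \cite{P}, converts the torsion of $X$ into that of $M$.
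\end{remark}

The asymptotics are uniform in the slope. This gives information at a fixed value of $b$.

\begin{theorem}\label{uniform}
Let $X$ be an orientable one-cusped hyperbolic manifold with a geometric triangulation, and fix a Euclidean norm on $H_1(\partial X;\R)$. Present the Dehn filling $X(\mu)$ by $\mathcal P_\mu$, with $k$ chosen so that $\lambda-k\mu$ is orthogonal to $\mu$. There are $b_0,L,K>0$ such that for $b<b_0$ and $|\mu|>L$ we have $|\mu|/K\leqslant\tau(\mathcal P_\mu)\leqslant K|\mu|$ and
$$\Big|\,\tau(\mathcal P_\mu)\,e^{\frac{\Vol(X(\mu))}{\pi b^2}}\,\TV_b(X(\mu),\mathcal P_\mu)-\big|2\sinh\tfrac{H(\lambda)}2\big|^2\Big|\leqslant Kb^2 .$$
For every sufficiently small $b$, the series $\sum_{|\mu|>L}|\TV_b(X(\mu),\mathcal P_\mu)|$ diverges.
\end{theorem}

Thus the sum over topologies already fails to converge absolutely on a family of manifolds of bounded volume. Such sums were studied at the one-loop level by Carlip \cite{Ca}.

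\subsection{What remains open}

These results fall short of a complete theory for closed manifolds in two respects. First, we do not prove that $\TV_b(M,\mathcal P)$ is independent of $\mathcal P$, beyond the changes listed in Theorem \ref{inv}. Second, we do not reach every closed hyperbolic manifold. Futer, Purcell and Schleimer \cite{FPS} conjecture that the census manifold Vol3 has no positive spun triangulation. If they are right, the remaining cases will need an argument that does not rest on convexity.

\section{Preliminaries}

\subsection{Ideal $6j$ symbols}

Let $S_b$ be the double sine function. For $0<\re w<Q$ it is given by
\begin{equation}\label{Sb}
\log S_b(w)=\int_{\Omega}\frac{\sinh\big((\frac Q2-w)t\big)}{4t\sinh\frac{bt}2\sinh\frac t{2b}}\,dt,
\end{equation}
where $\Omega$ is the real line indented above $0$. Uniformly for $\re w$ in a compact subset of $(0,Q)$,
\begin{equation}\label{Sbound}
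|S_b(w)|\leqslant K\,e^{-\pi(\frac Q2-\re w)|\im w|}.
\end{equation}
For $\eta,\zeta$ put $N(\eta)=\eta_1+\eta_2+\eta_3$, $e_2(\eta)=\eta_1\eta_2+\eta_1\eta_3+\eta_2\eta_3$ and
$$B(\eta,\zeta)=3\zeta^2-2\ii N(\eta)\zeta+\eta_1^2+\eta_2^2+\eta_3^2-2e_2(\eta).$$
Substituting $u=2Q-\zeta+\ii N(\eta)$ in \cite[Definition 1.1]{L2} and expanding the Gaussian factors gives
\begin{equation}\label{6j}
|\eta|_b=e^{\frac{\pi\ii(Q^2+1)}{12}}\int_{\re\zeta=r}e^{-\frac{\pi\ii}2\big(B(\eta,\zeta)+Q(\zeta-\ii N(\eta))\big)}\prod_{j=1}^3S_b(\zeta-\ii\eta_j)\,d\im\zeta
\end{equation}
for any $0<r<\frac Q6$. This is the formula in \cite[Section 4.1]{L2} before rescaling.

Let $\Lambda(\omega)=-\int_0^\omega\log(2\sin x)\,dx$, holomorphic on $0<\re\omega<\pi$, and put
$$\Psi(y,\xi)=\frac\ii2\Big(B(y,\xi)+\pi\big(\xi-\ii N(y)\big)-\frac{\pi^2}6\Big)+\sum_{j=1}^3\Lambda(\xi-\ii y_j).$$
This is $\frac\ii2$ times the function $V_{\boldsymbol x}$ of \cite{L2}. Call $y\in\R^3$ \emph{hyperbolic} if the $e^{y_j}$ are the sides of a Euclidean triangle. Let $\theta_j(y)$ be its angles and $\mathrm{Ar}(y)$ its area. The co-volume of the ideal tetrahedron with these angles is
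$$\mathrm{Cov}(y)=\sum_j\Lambda(\theta_j)+\theta\cdot y,$$
and it satisfies $\nabla\mathrm{Cov}=\theta$. We use the following results of \cite{L2}.

\begin{enumerate}[(a)]
\item (Proposition 3.3.) $|\eta+(s,s,s)|_b=e^{-\pi Qs}|\eta|_b$.
\item (Proposition 3.4.) Give real values $p$ to the nine edges of a triangular bipyramid. The product of the symbols of its two tetrahedra equals the integral, against $e^{2\pi Qp_*}dp_*$, of the product of the symbols of its three tetrahedra. Here $p_*\in\R$ is the value on the central edge.
\item (Proposition 4.2.) For hyperbolic $y$, the function $\Psi(y,\cdot)$ has a non-degenerate critical point $\xi(y)$ with $0<\re\xi(y)\leqslant\frac\pi{12}$ and critical value $\mathrm{Cov}(y)$. Non-degeneracy is Proposition 4.3. By the chain rule, $\nabla_y\Psi=\theta$ at this point.
\item (Theorem 1.2.) For hyperbolic $y$, as $b\to0$,
$$\Big|\frac y{\pi b}\Big|_b=\frac{e^{-\mathrm{Cov}(y)/\pi b^2}}{2\sqrt{\mathrm{Ar}(y)}}\big(1+O(b^2)\big).$$
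\end{enumerate}
In (d) we used that the Gram determinant of \cite{L2} equals $-\mathrm{Ar}(y)^2$, by Heron's formula.

\subsection{The Neumann-Zagier form}\label{NZ}

Order the three elements $q,q',q''$ of $\Qd$ in each tetrahedron cyclically, so that $z_{q'}=1/(1-z_q)$. Define an antisymmetric operator $R$ on $\R^\Qd$ by $(Rg)_q=g_{q'}-g_{q''}$. Its kernel is spanned by the indicator vectors $1_\Delta$ of the tetrahedra. Hence $g\cdot Rg'$ is a symplectic form on the $2n$-dimensional space $U=\R^\Qd/\ker R$.

The entry $(g_e)_q$ is the number of edges of the pair $q$ identified with $e$. For a normal curve $\gamma$ on $\partial X$, the vector $g_\gamma$ counts with signs the corners that $\gamma$ cuts off. We fix simple normal curves for a basis of $H_1(\partial X)$ and extend $g_\gamma$ linearly.

Call a vector \emph{null} if it is orthogonal to every $\alpha\in\R^\Qd$ with sum $\pi$ on each tetrahedron and sum $2\pi$ around each edge. Null vectors are linear combinations of the $g_e$ and the $1_\Delta$. The following facts are standard \cite{NZ,N,FG}.

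\begin{enumerate}[(1)]
\item Other choices of curves change $g_\gamma$ by a null vector.
\item $|E|=n$, and $\sum p_eg_e$ vanishes in $U$ exactly when $p\in A\R^V$.
\item We have $g_e\cdot Rg_{e'}=g_e\cdot Rg_\gamma=0$. With the appropriate orientation of $\partial X$, the number $g_\gamma\cdot Rg_{\gamma'}$ is twice the intersection number of $\gamma$ and $\gamma'$.
\end{enumerate}

Choose $E_0\subset E$ such that the corresponding square submatrix $A_0$ of $A$ is invertible. Let $\mathcal G$ be the list of the $n$ vectors $g_e$ $(e\notin E_0)$ and $g_c$ $(c\in C)$, and let $\mathcal L\subset\R^\Qd$ be their span. By (2) and (3), $\mathcal L$ maps isomorphically onto a Lagrangian subspace of $U$. The two vectors of a glued pair are orthogonal for the symplectic form because the gluing reverses orientation.

The sum $\sum_eA_{e,v}g_e$ contains $1_\Delta$ once for each triangle of the torus $v$, and $v$ has twice as many triangles as vertices. So by (a) the integrands in Definition \ref{def} are invariant under $A\R^V$. We may therefore set $p_e=0$ for $e\in E_0$ and integrate over $\mathcal L$, with
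$$dm=|\det A_0|\prod_{e\notin E_0}dp_e\prod_{c\in C}ds_c .$$

Suppose that $\mathcal P$ has an angle structure $\alpha$. The vectors in $\mathcal G$ are independent in $U$. So for $\epsilon\in\{-1,0,1\}^F$ we can choose $f^\epsilon\in\R^\Qd$ with
$$1_\Delta\cdot f^\epsilon=1,\qquad g_e\cdot f^\epsilon=2,\qquad g_v\cdot f^\epsilon=2\epsilon_v\ \ (v\in F),\qquad g_c\cdot f^\epsilon=0\ \ (c\notin F).$$
Put $f=f^0$, $\kappa=\sum_{v\in F}\delta_v\kappa_v$ and $\beta=\frac\alpha{\pi b}+bf^\epsilon$. Then $\beta$ has sum $Q$ on each tetrahedron, and
\begin{equation}\label{I}
I_{\sigma\sigma'}=e^{2\pi\ii\,\delta\cdot k}\int_{\mathcal L}e^{\pi\beta\cdot\eta}\,D_b(\eta-\ii b\kappa)\,dm(\eta).
\end{equation}

\section{Ideal $6j$ symbols with complex parameters}

\begin{lemma}\label{bound}
Let $\beta_1,\beta_2,\beta_3>0$ have sum $Q$, and let $\beta_0$ be their minimum. Then $|\eta|_b$ extends holomorphically to the region $|\im\eta_j|<\beta_0/8$, where
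$$\big||\eta|_b\big|\leqslant K\exp\big(-\pi\beta\cdot\re\eta-c\,|R\re\eta|\big)$$
for some $K,c>0$ depending on $b$ and $\beta$.
\end{lemma}

\begin{proof}
Take $r=\beta_0/4$ in (\ref{6j}), and write $w_j=\zeta-\ii\eta_j=r_j+\ii v_j$. Then $\beta_0/8<r_j<3\beta_0/8$. In terms of $w$, the exponent in (\ref{6j}) is
\begin{equation}\label{wform}
\frac{\pi\ii}2\Big(\sum_jw_j^2-2e_2(w)\Big)-\frac{\pi\ii Q}6\sum_jw_j-\frac{\pi Q}3N(\eta).
\end{equation}
Since $v_j=\im\zeta-\re\eta_j$ and $\sum_j(\beta_j-\frac Q3)=0$, its real part is
$$-\pi\beta\cdot\re\eta+\pi\sum_j\Big(\frac Q2-\beta_j+r_k+r_l-r_j\Big)v_j,\qquad\{j,k,l\}=\{1,2,3\}.$$
We claim that
$$\Big|\frac Q2-\beta_j+r_k+r_l-r_j\Big|<\frac Q2-r_j$$
with a uniform margin. One of the two inequalities reads $r_k+r_l<\beta_j$. The other reads $2r_j<\beta_k+\beta_l+r_k+r_l$. Both follow from the bounds on the $r_j$.

By (\ref{Sbound}), the integrand is therefore at most $K\exp(-\pi\beta\cdot\re\eta-c'\sum_j|v_j|)$. So the integral is holomorphic in $\eta$, and integrating over $\im\zeta$ gives the estimate.
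\end{proof}

\begin{lemma}\label{semi}
Let $y,\kappa\in\R^3$ and $\re\xi=r\in(0,\frac\pi6)$. For small $b$, the integrand of (\ref{6j}), including the constant in front, at $\eta=\frac y{\pi b}-\ii b\kappa$ and $\zeta=\frac\xi{\pi b}$ equals
$$a(y,\xi)\exp\Big(-\frac{\Psi(y,\xi)}{\pi b^2}+\ii\kappa\cdot\nabla_y\Psi(y,\xi)+O\big(b^2(1+|y|+|\xi|)\big)\Big),$$
where
$$a(y,\xi)=e^{\frac{\pi\ii}4-\frac\ii2(\xi-\ii N(y))}\prod_j\big(2\sin(\xi-\ii y_j)\big)^{-\frac12}.$$
The error is uniform for $r$ and $\kappa$ in compact sets.
\end{lemma}

\begin{proof}
By (\ref{Sb}),
$$\log S_b\Big(\frac\omega{\pi b}+\frac b2\Big)=\int_\Omega\frac{\sinh((\pi-2\omega)x)}{4x\sinh(\pi b^2x)\sinh(\pi x)}\,dx .$$
Replacing $\sinh(\pi b^2x)$ by $\pi b^2x$ turns the right side into $-\Lambda(\omega)/\pi b^2$. Indeed, after multiplication by $\pi b^2$, both have second derivative $\cot\omega$, and both have value $0$ and derivative $\log2$ at $\frac\pi2$.

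The difference of the two integrands is regular at $0$, and $|\frac1{\sinh u}-\frac1u|\leqslant|u|$ for real $u$. So the error is $O(b^2(1+|\omega|))$, uniformly for $\re\omega$ in a compact subset of $(0,\pi)$. As $\Lambda''$ is bounded on such a strip, we obtain
$$\log S_b\Big(\frac\omega{\pi b}\Big)=-\frac{\Lambda(\omega)}{\pi b^2}-\frac12\log(2\sin\omega)+O\big(b^2(1+|\omega|)\big).$$
Substituting this into (\ref{6j}) gives the formula for $\kappa=0$, also for slightly complex $y$. Now replace $y$ by $y-\ii\pi b^2\kappa$ and apply Taylor's formula. The second derivatives of $\Psi$ and the first derivatives of $\log a$ are bounded, so the result follows.
\end{proof}

\begin{lemma}\label{convex}
Let $\alpha_1,\alpha_2,\alpha_3>0$ have sum $\pi$. Let $y^\alpha$ be hyperbolic with $\theta(y^\alpha)=\alpha$, and let $r=\re\xi(y^\alpha)$. For $y\in\R^3$ and $\re\xi=r$, the function $\re\Psi(y,\xi)-\alpha\cdot y$ depends only on the three numbers $v_j=\im\xi-y_j$. As a function of $v$ it has positive definite Hessian and grows at least linearly. Its minimum is $\sum_j\Lambda(\alpha_j)$, attained at the value of $v$ given by $(y^\alpha,\xi(y^\alpha))$.
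\end{lemma}

\begin{proof}
The computation in (\ref{wform}) gives
$$\re\Psi(y,\xi)-\alpha\cdot y=\sum_j\Big(\re\Lambda(r+\ii v_j)-\big(\tfrac\pi2-\alpha_j+r\big)v_j\Big).$$
The second derivative of the $j$-th summand is $\sin2r/(\cosh2v_j-\cos2r)>0$. By (c), the point $(y^\alpha,\xi(y^\alpha))$ is critical, with value $\mathrm{Cov}(y^\alpha)-\alpha\cdot y^\alpha=\sum_j\Lambda(\alpha_j)$. A strictly convex function with a critical point has its minimum there and grows at least linearly.
\end{proof}

\section{Convergence and invariance}

\subsection{Proof of Theorem \ref{conv}}

For small $b$, the entries of $\beta$ in (\ref{I}) are at least a constant times $1/b$, while the imaginary shift is $O(b)$. So Lemma \ref{bound} applies to every tetrahedron, and the integrand of (\ref{I}) is at most $Ke^{-c|R\eta|}$. Since $R$ is injective on $\mathcal L$, the integral converges absolutely. If $F=\emptyset$, there is no shift and we may take $f=\alpha/\pi$. Then $\beta=Q\alpha/\pi$ is positive for every $b$.

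For the decay, substitute $\eta=y/\pi b$. In each tetrahedron $\Delta$, use (\ref{6j}) with $\zeta=\xi_\Delta/\pi b$, where $\re\xi_\Delta$ is given by Lemma \ref{convex} for the angles $\alpha_\Delta$. Write $x=(y,(\im\xi_\Delta)_\Delta)\in\mathcal L\times\R^n$. We have $\pi\beta\cdot\eta=\alpha\cdot y/\pi b^2+f^\epsilon\cdot y$. Lemma \ref{semi} therefore gives
\begin{equation}\label{big}
I_{\sigma\sigma'}=\frac{e^{2\pi\ii\,\delta\cdot k}}{(\pi b)^{2n}}\int_{\mathcal L\times\R^n}\mathcal A(x)\,e^{-\frac{\Xi(x)}{\pi b^2}+O(b^2(1+|x|))}\,dm(y)\prod_\Delta d\im\xi_\Delta,
\end{equation}
where
$$\Xi(x)=\sum_\Delta\Psi(y_\Delta,\xi_\Delta)-\alpha\cdot y,\qquad
\mathcal A(x)=e^{f^\epsilon\cdot y}\prod_\Delta a(y_\Delta,\xi_\Delta)\,e^{\ii\kappa_\Delta\cdot\nabla_y\Psi(y_\Delta,\xi_\Delta)}.$$
The amplitude does not depend on $b$, and $|\mathcal A(x)|\leqslant e^{K(1+|x|)}$.

The linear map $x\mapsto v$, with $v_q=\im\xi_\Delta-y_q$ for $q$ in $\Delta$, is injective. Indeed, $v=0$ forces $Ry=0$, hence $y=0$ and $x=0$. So by Lemma \ref{convex}, $\re\Xi$ has positive definite Hessian, grows at least linearly, and is at least $\Vol(\alpha)$. It follows that $|I_{\sigma\sigma'}|\leqslant Kb^{-2n}e^{-\Vol(\alpha)/\pi b^2}$ for small $b$. \qed

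\subsection{Proof of Theorem \ref{inv}}

By (a), the function $\mathcal F(\eta)=e^{\pi\beta\cdot\eta}D_b(\eta)$ is invariant under $\ker R$. Formula (\ref{I}) becomes
\begin{equation}\label{IF}
I_{\sigma\sigma'}=e^{\ii(2\pi\delta\cdot k+\pi b\,\kappa\cdot\beta)}\int_{\mathcal L}\mathcal F(\eta-\ii b\kappa)\,dm(\eta).
\end{equation}
By Lemma \ref{bound} and Cauchy's theorem, the integral in (\ref{IF}) is unchanged, for small $b$, when a fixed element of $\mathcal L+\ker R$ is added to $\kappa$.

Null vectors lie in $\mathcal L+\ker R$ and are orthogonal to $\beta$. Adding them to the $g_c$ changes neither the image of $\mathcal L$ in $U$ nor its measure. Adding them to the $\kappa_v$ changes neither factor of (\ref{IF}). This proves independence of the curves.

If $\delta_v\ne0$, then $\epsilon_v=0$ and $g_{\mu_v}\cdot\beta=2/b$. Changing $k_v$ by $k'$ then changes $\kappa$ by $-\delta_vk'g_{\mu_v}\in\mathcal L$, and changes the phase by $\delta_v(2\pi k'-2\pi k')=0$. If $\delta_v=0$, then $k_v$ does not occur. Replacing $\lambda_v$ by $\lambda_v+\mu_v$ and $k_v$ by $k_v+1$ changes neither $\kappa_v$ nor $e^{2\pi\ii\delta_vk_v}$. This proves independence of $k_v$ and $\lambda_v$.

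Now let $\mathcal T'$ be obtained from $\mathcal T$ by a $3$-$2$ move removing the edge $e_*$. Let $\Pi:\R^\Qd\to\R^{\Qd'}$ be the usual map on angles. It is the identity outside the bipyramid, and at each of the six edges through an apex it adds the two angles there. On vectors with sum $\pi$ in each tetrahedron and $2\pi$ around $e_*$, it preserves the tetrahedron sums, the other edge sums and the peripheral holonomies. Thus $\Pi\alpha$ is an angle structure for $\mathcal T'$, and we may use $\beta'=\Pi\beta$.

Any real values of $\eta'$ on the two new tetrahedra arise from edge values that vanish on the equator of the bipyramid. For those edge values, (b) reads
\begin{equation}\label{pent}
\mathcal F'(\eta')=\int_\R\mathcal F(\Pi^T\eta'+p_*g_{e_*})\,dp_* .
\end{equation}
By Lemma \ref{bound}, both sides are holomorphic for $|\im\eta'|$ less than a constant times the minimum entry of $\beta$. So (\ref{pent}) holds there too.

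Since $\Pi$ preserves edge sums, $\Pi^Tg'_e\equiv g_e$ modulo $\ker R+\R g_{e_*}$. Since it preserves holonomies, $\Pi^Tg'_\gamma-g_\gamma$ is null. Choose the same set $E_0$, not containing $e_*$, for both triangulations. Substituting (\ref{pent}) into (\ref{IF}) for $\mathcal T'$ and applying Fubini's theorem gives (\ref{IF}) for $\mathcal T$. When $F=\emptyset$ no contour is moved, and the argument works for every $b$. \qed

\section{Asymptotics of $\TV_b(M,\mathcal P)$}

\subsection{The Hessian}

Let $\mathcal P$ be geometric, with shapes $z$ and angle structure $\alpha=\arg z$. In each tetrahedron put
$$(d_q,d_{q'},d_{q''})=\Big(\frac1{z_q},\ \frac1{1-z_q},\ \frac1{z_q(z_q-1)}\Big).$$
These are the derivatives of the three logarithmic shapes with respect to $z_q$. Let $Z$ be the $n\times n$ matrix with entries $Z_{g,\Delta}=\sum_{q\in\Delta}g_qd_q$, for $g\in\mathcal G$, and define
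\begin{equation}\label{tau}
\tau(\mathcal P)=\frac{|\det Z|}{|\det A_0|\prod_{q\in\Qd}|d_q|^{f_q}}.
\end{equation}

The Hessian of $\mathrm{Cov}$ at a triangle with angles $\alpha_q$ is the quadratic form $\sum_q\cot\alpha_q\,(Ry)_q^2$. Indeed, both forms vanish on $(1,1,1)$, and by the law of cosines both take the value $\cot\alpha_{q'}+\cot\alpha_{q''}$ on the $q$-th basis vector. Let $\mathsf H$ be the matrix, in the basis $\mathcal G$, of the sum of these forms over all tetrahedra.

\begin{lemma}\label{hess}
The matrix $\mathsf H$ is positive definite, and
$$\frac{|\det A_0|}{\sqrt{\det\mathsf H}}\prod_{q\in\Qd}(\sin\alpha_q)^{f_q-\frac12}=\frac1{\tau(\mathcal P)}.$$
\end{lemma}

\begin{proof}
In each tetrahedron the three $d_q$ have sum zero, and their moduli are proportional to the $\sin\alpha_q$. Since $1_\Delta\cdot f=1$, rescaling them by a common factor does not change (\ref{tau}). So assume that $|d_q|=\sin\alpha_q$.

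Write $d(g)=\sum_qg_qd_q$ and $S=\sin\alpha_q\sin\alpha_{q'}\sin\alpha_{q''}$. On the two-dimensional space $\R^3/\R(1,1,1)$,
$$\frac{d(g)\overline{d(g')}}S=\sum_q\cot\alpha_q\,(Rg)_q(Rg')_q\pm\ii\,g\cdot Rg'.$$
For the real parts, it suffices to check $g=g'$ equal to each of the three basis vectors. For the imaginary parts, note that the $d_q$ are the sides of a triangle of area $S/2$. The sign is the same in all tetrahedra because they are positively oriented.

In particular, each local form is positive definite modulo $(1,1,1)$. As $\mathcal L\cap\ker R=0$, the matrix $\mathsf H$ is positive definite. When we sum over the tetrahedra, the imaginary parts cancel, because $\mathcal L$ is isotropic. Hence $\mathsf H=Z\,\mathrm{diag}(S_\Delta^{-1})\,\overline Z^{\,T}$, and $\det\mathsf H=|\det Z|^2/\prod_q\sin\alpha_q$. The formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{asymp}}

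We first locate the critical point in (\ref{big}). The vector $\log|z|$ has sum zero in each tetrahedron. It is orthogonal to $\mathcal L$, by the real parts of the gluing equations. The space of vectors with these two properties has dimension $n$ and contains $R\mathcal L$, so it equals $R\mathcal L$. Hence there is a unique
$$y^*=\sum_{e\notin E_0}p^*_eg_e+\sum_{c\in C}s^*_cg_c\in\mathcal L\qquad\text{with}\qquad Ry^*=\log|z| .$$
By the law of sines, $|z_q|=\sin\alpha_{q'}/\sin\alpha_{q''}$. So in each tetrahedron $e^{y_q^*}=\rho_\Delta\sin\alpha_q$ for some $\rho_\Delta>0$, and $y^*_\Delta$ is hyperbolic with angles $\alpha_\Delta$. For $v\in F$ we also have
\begin{equation}\label{core}
\re H(\lambda_v)=g_{\lambda_v}\cdot Ry^*=-2s_v^* .
\end{equation}

Use $y^\alpha=y^*_\Delta$ in Lemma \ref{convex}, and let $x^*=(y^*,(\im\xi(y^*_\Delta))_\Delta)$. By (c), $x^*$ is a critical point of the complex-valued function $\Xi$, and
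$$\Xi(x^*)=\sum_\Delta\mathrm{Cov}(y_\Delta^*)-\alpha\cdot y^*=\Vol(M).$$
The convexity of $\re\Xi$ gives
$$\re\Xi(x)-\Vol(M)\geqslant c\min\{|x-x^*|^2,|x-x^*|\}.$$
Since $|\mathcal A(x)|\leqslant e^{K(1+|x|)}$, the part of (\ref{big}) outside a neighborhood of $x^*$ is exponentially smaller than $e^{-\Vol(M)/\pi b^2}$. Near $x^*$ we apply Laplace's method. Up to a factor $1+O(b^2)$, we may replace $\mathcal A$ by $\mathcal A(x^*)\neq0$ and $\Xi$ by its quadratic Taylor polynomial.

In the resulting Gaussian integral, integrate first over the $\im\xi_\Delta$. The factor produced by each tetrahedron, including $a$ and one power of $(\pi b)^{-1}$, is the leading coefficient of a single $6j$ symbol. By (d) it equals $\frac12\mathrm{Ar}(y^*_\Delta)^{-1/2}$. The quadratic form left in $y$ is the Schur complement, that is, the Hessian of the critical value in $\xi$. By (c) it is $\mathsf H$. The $y$-integral, with the remaining factor $(\pi b)^{-n}$, is $|\det A_0|\,2^{n/2}(\det\mathsf H)^{-1/2}$. Since $\nabla_y\Psi=\alpha$ at $x^*$, we get
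\begin{equation*}
I_{\sigma\sigma'}=e^{-\frac{\Vol(M)}{\pi b^2}}\,e^{f^\epsilon\cdot y^*+\ii(2\pi\delta\cdot k+\kappa\cdot\alpha)}\,\frac{2^{n/2}|\det A_0|}{\sqrt{\det\mathsf H}}\prod_\Delta\frac1{2\sqrt{\mathrm{Ar}(y^*_\Delta)}}\;\big(1+O(b^2)\big).
\end{equation*}

We simplify the factors. By (\ref{core}),
$$f^\epsilon\cdot y^*=f\cdot y^*-\sum_{v\in F}\epsilon_v\re H(\lambda_v).$$
Since $g_{\mu_v}\cdot\alpha=2\pi$,
$$2\pi\delta\cdot k+\kappa\cdot\alpha=\sum_{v\in F}\delta_v\im H(\lambda_v).$$
Finally, $\mathrm{Ar}(y^*_\Delta)=\frac12\rho_\Delta^2\prod_{q\in\Delta}\sin\alpha_q$, so
$$2^{n/2}e^{f\cdot y^*}\prod_\Delta\frac1{2\sqrt{\mathrm{Ar}(y^*_\Delta)}}=\prod_{q\in\Qd}(\sin\alpha_q)^{f_q-\frac12}.$$
By Lemma \ref{hess},
\begin{equation}\label{each}
I_{\sigma\sigma'}=\frac{e^{-\Vol(M)/\pi b^2}}{\tau(\mathcal P)}\prod_{v\in F}e^{-\epsilon_v\re H(\lambda_v)+\ii\delta_v\im H(\lambda_v)}\;\big(1+O(b^2)\big).
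\end{equation}

In the signed sum over $\sigma$ and $\sigma'$, each $v\in F$ contributes the factor
$$2\cosh\re H(\lambda_v)-2\cos\im H(\lambda_v)=\Big|2\sinh\frac{H(\lambda_v)}2\Big|^2 .$$
It is positive, because $|\re H(\lambda_v)|$ is the length of the core geodesic. \qed

\subsection{Proof of Theorem \ref{main}}

We use Ge's theorem \cite[Theorem 1.1]{Ge}: every complete cusped hyperbolic $3$-manifold of finite volume has a geometric ideal triangulation. In case (2), let $X$ be the disjoint union of the pieces, with such triangulations, and let $F=\emptyset$. The complete structures make this presentation geometric.

For (1), suppose that infinitely many closed orientable hyperbolic manifolds of volume at most $K$ have no geometric presentation. By the J\o rgensen-Thurston theorem \cite[Chapter 5]{Th}, a subsequence consists of hyperbolic Dehn fillings of a single cusped manifold $X$, with every slope tending to infinity. Fix a geometric triangulation of $X$. By the hyperbolic Dehn filling theorem \cite{Th,NZ}, the equations $H(\mu_v)=2\pi\ii$ eventually have solutions that converge to the complete one. These solutions eventually lie in the upper half-plane, a contradiction.

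The limit formula follows from Theorem \ref{asymp}. \qed

\subsection{Proof of Theorem \ref{uniform}}

For $|\mu|$ large, $\mathcal P_\mu$ is geometric, and its shapes converge to the complete ones as $|\mu|\to\infty$. In (\ref{big}), use the basis of $\mathcal L$ in which $g_\mu$ is replaced by $g_\mu/|\mu|$. This multiplies the integral by $1/|\mu|$.

The vector $g_\mu/|\mu|$ lies in a compact set, on which $\mathcal G$ remains independent in $U$. We can choose $f$ orthogonal to all $g_\gamma$, independently of $\mu$, and choose $f^\epsilon=f+O(1/|\mu|)$. By the choice of $k$, the class $\lambda-k\mu$ has norm $O(1/|\mu|)$, so $\kappa=O(1/|\mu|)$.

Thus the phase, the amplitude and the critical point in (\ref{big}) vary in a compact family, over which the hypotheses of Lemmas \ref{bound}, \ref{semi} and \ref{convex} hold uniformly. So the range of $b$ and the error in (\ref{each}) are uniform in $\mu$. Lemma \ref{hess}, in the rescaled basis, shows that $\tau(\mathcal P_\mu)/|\mu|$ is bounded above and below. Also
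\begin{equation}\label{twist}
H(\lambda)=2\pi\ii k+H(\lambda-k\mu)=2\pi\ii k+O(1/|\mu|),
\end{equation}
so the exponential factors in (\ref{each}) are bounded. Summing the four terms proves the uniform estimate.

For the divergence, fix a positive basis $\mu_0,\lambda_0$ and consider
$$\mu=(2m+1)\mu_0+2\lambda_0,\qquad\lambda=m\mu_0+\lambda_0 .$$
As $m\to\infty$ we have $k\to\frac12$. By (\ref{twist}), $|2\sinh\frac{H(\lambda)}2|^2\to4$. Fix $b<b_0$ with $Kb^2<1$. Since $\Vol(X(\mu))<\Vol(X)$, for all large $m$,
$$\re\TV_b(X(\mu),\mathcal P_\mu)\geqslant\frac{2e^{-\Vol(X)/\pi b^2}}{K|\mu|}.$$
As $|\mu|=O(m)$, the sum over these slopes diverges. \qed

\end{document}
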